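\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{\bf\Large The Clustered Hadwiger Conjecture\\ with Polynomial Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph coloring has clustering $\eta$ if no monochromatic connected subgraph has more than $\eta$ vertices. Hadwiger conjectured that graphs with no $K_{s+1}$ minor are $s$-colorable with clustering $1$, and this is now known to be false. Dujmovi\'c, Esperet, Morin and Wood proved that these graphs are $s$-colorable with clustering bounded by an unspecified function of $s$. We prove that they are $s$-colorable with clustering polynomial in $s$. The number of colors cannot be reduced. We also show that a constant number of additional colors makes the exponent arbitrarily small: for every $\eps>0$ and all large $s$, these graphs are $(s+O(1/\eps))$-colorable with clustering $s^{\eps}$.
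\end{abstract}

\section{Introduction}

In 1943, Hadwiger \cite{Had} conjectured that $s$ colors suffice to properly color any graph with no $K_{s+1}$ minor. This holds for $s\leq5$ \cite{RST}, but it was recently disproved for large $s$ \cite{OAI1}. A linear number of colors does suffice, as shown by Norin and Steiner and independently by OpenAI; see Postle and Wood \cite{PW}, who obtain the bound $30s$. If we insist on Hadwiger's number of colors, then some edges have to be monochromatic, and the question is how close to proper the coloring can be.

A \emph{monochromatic component} of a vertex-colored graph is a component of the subgraph induced by one color class. The coloring has \emph{clustering} $\eta$ if all these components have at most $\eta$ vertices. Table~\ref{history} lists bounds for graphs with no $K_{s+1}$ minor. Fewer than $s$ colors do not suffice for any value of the clustering \cite{EKKOS}. Liu and Wood \cite{LW,LW3} came within two colors and then within one color of this bound. Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW} attained it, proving the Clustered Hadwiger Conjecture. None of these three results has an explicit bound on the clustering. In the earlier results with small clustering, the number of colors is at least $2s$.

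\begin{table}[ht]
\centering
\caption{Colors and clustering for graphs with no $K_{s+1}$ minor}\label{history}
\smallskip
\begin{tabular}{lcc}
\hline
 & number of colors & clustering\\
\hline
Kawarabayashi and Mohar \cite{KM} & $\lceil\frac{31}{2}(s+1)\rceil$ & unspecified\\
Edwards, Kang, Kim, Oum and Seymour \cite{EKKOS} & $4s$ & unspecified\\
Liu and Oum \cite{LO} & $3s$ & unspecified\\
Dvo\v{r}\'ak and Norin \cite{DN} & $2s$ & unspecified\\
Van den Heuvel and Wood \cite{vdHW} & $2s$ & $\lceil\frac{s-1}{2}\rceil$\\
Liu and Wood \cite{LW} & $s+2$ & unspecified\\
Liu and Wood \cite{LW3} & $s+1$ & unspecified\\
Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW} & $s$ & unspecified\\
Postle and Wood \cite{PW} & $30s$ & $1$\\
\hline
Theorem~\ref{main} & $s$ & $s^{O(1)}$\\
Theorem~\ref{extra} & $s+O(1/\eps)$ & $s^{\eps}$\\
\hline
\end{tabular}
\end{table}

\subsection{Main Result}

We show that the optimal number of colors is compatible with polynomial clustering.

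\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $s\in\mathbb N$, every graph with no $K_{s+1}$ minor is $s$-colorable with clustering $s^{C}$.
\end{theorem}

Theorem~\ref{main} is proved in Section~\ref{MainProofs}.

One ingredient is the polynomial form of the Graph Minor Structure Theorem, due to Gorsky, Seweryn and Wiederrecht \cite{GSW}. Brada\v{c}, Fox, Steiner, Sudakov and Zhang \cite{BFSSZ} observed that graphs with no $K_{s+1}$ minor are $3$-colorable with clustering polynomial in $s$ and the maximum degree. Without a degree bound, a polynomial structure theorem is not enough for the known arguments. The method of \cite{LW}, which is also used in \cite{DEMW}, confines a monochromatic component by enlarging a precolored set many times. The enlargements compound, so the resulting bound is at least exponential, already for graphs of treewidth $O(s)$. Our proof is organized differently and uses no result from \cite{LW} or \cite{DEMW}. In particular, it is a new and much shorter proof of the Clustered Hadwiger Conjecture.

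\subsection{Colin de Verdi\`ere Parameter}

Colin de Verdi\`ere \cite{CdV} conjectured that his parameter $\mu$ satisfies $\chi(G)\leq\mu(G)+1$. This too has been disproved \cite{OAI2}. Since a graph with $\mu(G)\leq s$ has no $K_{s+2}$ minor, Theorem~\ref{main} gives the following substitute, in which the number of colors is optimal (see \cite{DEMW}).

\begin{corollary}
Every graph $G$ with $\mu(G)\leq s$ is $(s+1)$-colorable with clustering $(s+1)^{C}$.
\end{corollary}

\subsection{Smaller Clustering}

The exponent in Theorem~\ref{main} is very large, since it depends on the exponent in \cite{GSW}. It can be made as small as we like at the price of a constant number of colors.

\begin{theorem}\label{extra}
There is an absolute constant $C'$ such that, for every $\eps\in(0,1]$ and every sufficiently large $s$, every graph with no $K_{s+1}$ minor is $(s+\lceil C'/\eps\rceil)$-colorable with clustering $s^{\eps}$.
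\end{theorem}

Theorem~\ref{extra} is proved in Section~\ref{Extra}. For large $s$ it improves both parameters in the theorem of van den Heuvel and Wood \cite{vdHW}. We do not determine the least clustering attainable with exactly $s$ colors, and we cannot rule out that it is an absolute constant.

\subsection{Standard Definitions}

Graphs are finite and simple. An \emph{$s$-coloring} uses colors from $[s]:=\{1,\dots,s\}$. A set of vertices is \emph{connected} if it induces a connected subgraph, and we identify components with their vertex sets. The \emph{neighbors} of a set $X$ are the vertices outside $X$ adjacent to $X$; they form the set $N(X)$. We write $e(G):=|E(G)|$. From now on $s\geq4$. Implicit constants are absolute, and a quantity is \emph{polynomially bounded} if it is at most $s^{O(1)}$.

A \emph{tree decomposition} of $G$ consists of a tree $T$ and \emph{bags} $X_x\subseteq V(G)$ for $x\in V(T)$, such that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. For $M\subseteq V(T)$, let $X_M:=\bigcup_{x\in M}X_x$. The \emph{adhesion sets} are the sets $X_x\cap X_y$ with $xy\in E(T)$. The \emph{torso} at $x$ is obtained from $G[X_x]$ by making $X_x\cap X_y$ a clique for each neighbor $y$ of $x$. The \emph{treewidth} of $G$ is the least $w$ for which $G$ has a tree decomposition with bags of size at most $w+1$.

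We use the following facts about surfaces; see \cite{MT}. Euler genus is additive over blocks. The graph $K_{3,2g+3}$ has Euler genus greater than $g$. A graph with Euler genus $g$ and minimum degree at least $7$ has at most $6g$ vertices.

Every $n$-vertex graph with no $K_h$ minor has $O(h\sqrt{\log h})\,n$ edges \cite{Kos,Tho}. We also need the following consequence of the separator theorem of Alon, Seymour and Thomas, obtained by applying it recursively.

\begin{theorem}[\cite{AST}]\label{sep}
For every $\delta\in(0,1)$, every $n$-vertex graph with no $K_h$ minor has a set of at most $\delta n$ vertices whose deletion leaves components with $O(h^3/\delta^2)$ vertices.
\end{theorem}

\section{Precoloring Setup}

Let $Y$ be a set of precolored vertices. A coloring \emph{respects} $Y$ if no edge with exactly one end in $Y$ is monochromatic. A vertex outside $Y$ is \emph{blocked} by $Y$ if it has neighbors in $Y$ of all $s$ colors.

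Here is the plan for Theorem~\ref{main}. Let $R$ be a connected set whose neighborhood is small and arbitrarily precolored, and let $\gamma$ be any color. We prove by induction that $R$ can be colored so that all conflicts with $N(R)$ are confined to a small set of color $\gamma$. Seen from outside, $R$ then behaves like a single vertex of color $\gamma$. This reduces the problem to one bag of a tree decomposition, with the components outside the bag contracted.

We choose the bag to be almost embeddable in a surface, and to have no small separation with many of its vertices on both sides. It is colored in three rounds. The first round colors the vortex vertices of large degree. These are so far apart in the surface that they do not obstruct the second round, which colors the surface by the island method (Section~\ref{Islands}). What remains has small treewidth, and each of its vertices has few colored neighbors. The third round cannot avoid joining existing monochromatic components, but Section~\ref{Treewidth} shows that it can avoid long chains of such joins.

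We start with two counting statements. The first uses an argument of Edwards et al.\ \cite{EKKOS}.

\begin{lemma}\label{packing}
Let $G$ be a graph with no $K_{s+1}$ minor, and let $Y\subseteq V(G)$.
\begin{enumerate}
\item At most $|Y|^2$ components of $G-Y$ have $s$ or more neighbors.
\item No component of $G-Y$ contains more than $|Y|^2$ disjoint connected sets that each have at least $s-1$ neighbors in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Statement 1, consider these components in turn. The neighborhood of the current one is not a clique, since there is no $K_{s+1}$ minor. So contracting it into a suitable neighbor creates a new edge in $Y$. This happens at most $\binom{|Y|}{2}$ times.

For Statement 2, suppose that a component $R$ contains $m$ such sets. We show by induction on $m$ that $m$ is at most $|Y|$ plus the number of non-adjacent pairs in $Y$. This is clear for $m\leq1$. For $m\geq2$, enlarge the sets to a partition of $R$ into connected sets, and choose a part $X$ such that $R-X$ is connected. If $N(X)\cap Y$ has a non-adjacent pair, contract $X$ into one of these two vertices and apply induction. If some $y\in N(X)\cap Y$ has no neighbor in $R-X$, delete $X$ and $y$ and apply induction. Otherwise $X$, $R-X$ and $N(X)\cap Y$ give a $K_{s+1}$ minor.
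\end{proof}

Consider a tree decomposition of $G$ with tree $T$. A set $M\subseteq V(T)$ is \emph{closed} if each component of $T-M$ is adjacent to at most two nodes of $M$. In this case, the neighborhood of each component of $G-X_M$ lies in the union of at most two adhesion sets. If $T$ is rooted, the \emph{top} of a connected set $P$ is the node nearest the root whose bag meets $P$. The next two observations are standard.
\begin{itemize}
\item[(M1)] If one node is added to a closed set, then adding at most one more node makes the set closed again. (If the new node lies in a component adjacent to two old nodes, add the median of these three nodes.)
\item[(M2)] Let $P$ and $P'$ be connected sets. If $P'$ avoids the bag at the top of $P$, and the top of $P'$ is no deeper than the top of $P$, then $P\cap P'=\emptyset$.
\end{itemize}
The following use of hitting sets is similar to that of Illingworth, Scott and Wood \cite{ISW}.

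\begin{lemma}\label{marking}
Let $G$ be a graph with no $K_{s+1}$ minor, let $R$ be a nonempty connected set, and let $Y:=N(R)$. In every tree decomposition of $G$ there is a closed set $M$ of at most $2(|Y|+1)^2$ nodes such that $X_M$ contains $Y$ and meets $R$, and each component of $G[R]-X_M$ has at most $s-2$ neighbors in $Y$.
\end{lemma}

\begin{proof}
Root the tree. Consider the connected subsets of $R$ that have at least $s-1$ neighbors in $Y$ and avoid all bags selected so far. While there is one, choose one with deepest top and select its top. The chosen sets are disjoint by (M2), so at most $|Y|^2$ nodes are selected by Lemma~\ref{packing}. Add at most $|Y|+1$ nodes to cover $Y$ and meet $R$, and apply (M1).
\end{proof}

\section{Bounded Treewidth}\label{Treewidth}

The next lemma has two kinds of precolored vertices. The set $Y$ is small and must be respected. The set $P$ may be arbitrarily large, and its monochromatic components are allowed to grow.

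\begin{lemma}\label{tw}
Let $w\geq2$, and let $H$ be a graph with treewidth at most $w$ and no $K_{s+1}$ minor. Let $Y,P,U$ partition $V(H)$, where $|Y|\leq w$. Suppose that $Y\cup P$ is $s$-colored so that:
\begin{itemize}
\item $H[P]$ has clustering $w$,
\item every vertex in $U$ has at most $w$ neighbors in $P$, and
\item no vertex in $U$ is blocked by $Y$.
\end{itemize}
Then $U$ can be $s$-colored so that no edge between $U$ and $Y$ is monochromatic, and $H-Y$ has clustering $w^{O(1)}$.
\end{lemma}

\begin{proof}
We may assume that $H-Y$ is connected. Start with a tree decomposition of width at most $w$. For each monochromatic component $D$ of $H[P]$, add $D$ to all bags that originally meet the connected set $D\cup(N(D)\cap U)$. We obtain a tree decomposition with bags of size at most $b:=(w+1)(w^2+1)$, such that:
\begin{itemize}
\item[($*$)] if $uv$ is an edge with $v\in P$, and either $u\in U$ or $u$ is a vertex of $P$ with the same color as $v$, then every bag containing $u$ contains $v$.
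\end{itemize}

We define a rooted tree of connected sets called \emph{regions}. The root is $V(H)-Y$. Given a region $R$, take $M$ from Lemma~\ref{marking}. The \emph{piece} of $R$ is $S_R:=R\cap X_M$, and the \emph{children} of $R$ are the components of $H[R]-X_M$. Since $N(R)\subseteq X_M$, each child $R'$ is a component of $H-X_M$. Therefore
\[
|N(R')|\leq2b,\qquad N(R')\subseteq S_R\cup N(R),\qquad |N(R')\cap N(R)|\leq s-2.
\]
The pieces partition $V(H)-Y$ and have size $w^{O(1)}$. Call a region \emph{heavy} if it has at least $s$ neighbors. By Lemma~\ref{packing} applied to $S_R\cup N(R)$, each region has $w^{O(1)}$ heavy children.

Color the pieces from the root down. In the root piece, give each vertex of $U$ a color absent from its neighbors in $Y$. For any other region $R$, with parent $R^-$, give all of $U\cap S_R$ one color $\gamma_R$, chosen as follows. If $R$ is not heavy, then $\gamma_R$ is absent from $N(R)$. If $R$ is heavy, then $\gamma_R$ is absent from $N(R)\cap N(R^-)$, and differs from $\gamma_{R^-}$ unless $R^-$ is the root. At most $s-1$ colors are excluded in either case. Since $N(R)\cap Y\subseteq N(R^-)$, no edge between $U$ and $Y$ is monochromatic.

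Consider an edge $uv$ between different pieces, with both ends colored $i$. We may assume that $v\in S_R$ and that $u$ is in the piece of a proper ancestor of $R$. Then some bag contains $u$ but not $v$, so $v\in U$ by ($*$). Hence $\gamma_R=i$, the region $R$ is heavy, and $u\in S_{R^-}$. Moreover, $R^-$ is the root or $\gamma_{R^-}\neq i$, so no edge of color $i$ joins $S_{R^-}$ to a higher piece. Thus each monochromatic component of $H-Y$ lies in the pieces of one region and its heavy children, and has $w^{O(1)}$ vertices.
\end{proof}

\section{Islands}\label{Islands}

An \emph{island} is a nonempty set $I$ of vertices, each with at most $s-1$ neighbors outside $I$. Any $s$-coloring of the rest of the graph extends to $I$ with no monochromatic edge leaving $I$. Islands were introduced by Esperet and Ochem \cite{EO}. To find them we use a density bound. Mader's bound of $s-1$ edges per vertex \cite{Mader} fails for large $s$. We show that it survives when all large clique minors depend on a small set of vertices.

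Let $d$ be a polynomially bounded integer such that $e(G)\leq d|V(G)|$ for all graphs $G$ with no $K_{s+1}$ minor.

\begin{lemma}\label{density}
Let $H$ be a graph with no $K_{s+1}$ minor, and let $X\subseteq V(H)$ be such that $H-X$ has no $K_5$ minor. Then
\[
e(H)\leq(s-1)|V(H)-X|+d(2d+7)|X|.
\]
\end{lemma}

\begin{proof}
Let $\Phi(H):=e(H)+(2d+6)e(H[X])-(s-1)|V(H)-X|$. We prove that $\Phi(H)\leq d(2d+7)|X|$ by induction on $|V(H)-X|$. This holds if $V(H)=X$.

Otherwise, $H-X$ has a vertex $v$ whose neighbors in $H-X$ induce a graph $L$ with at most five vertices and maximum degree at most $2$. To see this, extend $H-X$ to an edge-maximal graph with no $K_5$ minor. By Wagner's theorem \cite{Wagner}, this graph is built by gluing along cliques of size at most $3$, from complete graphs on at most four vertices, copies of the cubic Wagner graph, and $4$-connected planar triangulations. In an end piece, take a vertex of degree at most $5$ outside the gluing clique.

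Let $Z:=N(v)\cap X$. It suffices to find a graph $H'$ on $V(H)-\{v\}$ that satisfies the hypotheses and has $\Phi(H')\geq\Phi(H)$. If $v$ is isolated, delete it. If some edge $vu$ is in at most $s-2$ triangles, contract $v$ into $u$; this loses at most $s-1$ edges. If $Z$ is not a clique, contract $v$ into a vertex of minimum degree in $H[Z]$; this loses at most $1+2d+5$ edges overall and creates an edge in $X$.

So assume that $Z$ is a clique and that $H[N(v)]$ has minimum degree at least $s-1$. Note that $H[N(v)]$ has no $K_s$ minor. Let $k:=s-|Z|\geq1$. Then $L$ is nonempty, and:
\begin{itemize}
\item each vertex of $Z$ has at least $k$ neighbors in $L$;
\item each vertex $u$ of $L$ misses (is non-adjacent to) at most $\deg_L(u)-k+1$ vertices of $Z$.
\end{itemize}
Call a subgraph of $L$ \emph{full} if every vertex of $Z$ has a neighbor in it. There are no $k$ disjoint, pairwise adjacent, full connected subgraphs of $L$.

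Suppose that a component of $L$ is a path. If it is a single vertex, then $k=1$ and this vertex is full, a contradiction. Otherwise $k\leq2$. If $k=2$, then both ends are full, and splitting the path in two gives a contradiction. If $k=1$, then the whole path misses some $z\in Z$, and its ends miss only $z$. Two halves of the path and $Z-\{z\}$ now give a $K_s$ minor. Hence $L$ is a cycle and $k\leq3$. If $k=1$ then $L$ is full, and if $k=3$ then every vertex of $L$ is full. So $k=2$.

Now each vertex of $L$ misses at most one vertex of $Z$, and an edge of $L$ is full unless its ends miss the same vertex. Suppose that $|V(L)|\geq4$. We claim that $L$ has two disjoint full edges. This is clear if all edges are full. Otherwise take a maximal path in $L$, with at least two vertices, all missing the same $z$. At least two vertices of $L$ lie outside this path, so the two edges leaving it are disjoint and full. Extending the two edges to complementary arcs of $L$ gives a contradiction.

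Thus $L$ is a triangle, and $H[N(v)]$ is $K_{s+1}$ minus a matching between $L$ and $Z$. This matching has exactly three edges, since $K_{s+1}$ minus two disjoint edges has a $K_s$ minor. For the same reason, the neighborhood of each component of $H-N(v)-v$ is a clique. Let $H'$ be obtained from $H-v$ by adding two of the three missing edges. Then $H'$ is obtained from $K_{s+1}$ minus an edge by gluing on subgraphs of $H$ along cliques, so it has no $K_{s+1}$ minor. Also $H'-X=H-X-v$ and $e(H')=e(H)-(s+1)+2$. Hence $\Phi(H')=\Phi(H)$.
\end{proof}

We pass from density to islands by bootstrap percolation, as Dvo\v{r}\'ak and Norin \cite{DN} do.

\begin{lemma}\label{island}
There is a polynomially bounded integer $c$ with the following property. Let $H$ be a graph with no $K_{s+1}$ minor. Let $K\subseteq V(H)$ be such that $H[K]$ has no $g+1$ disjoint subgraphs with $K_5$ minors. If $|K|>c(|N(K)|+g)$, then $K$ contains an island of $H$ with at most $c$ vertices.
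\end{lemma}

\begin{proof}
Let $a:=d(2d+7)+1$. By Theorem~\ref{sep}, there is a set $X_1\subseteq K$ with $|X_1|\leq|K|/(2a)$ such that the components of $H[K]-X_1$ have at most $c_0$ vertices, where $c_0$ is a polynomially bounded integer. Let $c:=2ac_0$. Let $X$ be the union of $X_1$, $N(K)$, and those components that have a $K_5$ minor. Then
\[
a|X|\leq|K|/2+a(|N(K)|+gc_0)<|K|.
\]
Starting from $J=\emptyset$, repeatedly add to $J$ a vertex of $K-(X\cup J)$ with at least $s$ neighbors in $X\cup J$. By Lemma~\ref{density},
\[
s|J|\leq e(H[X\cup J])\leq(s-1)|J|+(a-1)|X|.
\]
So $|X\cup J|\leq a|X|<|K|$ when the process stops. Any component of $H[K]-X-J$ is then an island with at most $c_0$ vertices.
\end{proof}

\section{Graph Minor Structure Theorem}

A graph is \emph{$\theta$-almost-embeddable} if deleting a set of at most $\theta$ \emph{apex} vertices leaves a graph $F=F_0\cup F_1\cup\dots\cup F_p$, where $p\leq\theta$ and:
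\begin{itemize}
\item $F_0$ is embedded in a surface of Euler genus at most $\theta$;
\item the \emph{vortices} $F_1,\dots,F_p$ are pairwise disjoint, and are assigned pairwise disjoint closed discs in the surface;
\item the disc of $F_i$ meets $F_0$ exactly in the vertices $x_1,\dots,x_n$ of $F_0\cap F_i$, which lie on its boundary in this order, and $F_i$ has a path decomposition $(W_1,\dots,W_n)$ with $x_j\in W_j$ and $|W_j|\leq\theta$ for all $j$.
\end{itemize}
We call $x_1,\dots,x_n$ the \emph{boundary vertices} of $F_i$, and write $V^*:=V(F_1\cup\dots\cup F_p)$. The next result is the theorem of Robertson and Seymour \cite{RS}, with the bounds of Gorsky, Seweryn and Wiederrecht.

\begin{theorem}[{\cite[Theorem 1.1]{GSW}}]\label{gmst}
There is a polynomially bounded integer $\theta\geq2$ such that every graph with no $K_{s+1}$ minor has a tree decomposition whose torsos are $\theta$-almost-embeddable.
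\end{theorem}

Fix this $\theta$ for the rest of the paper.

\begin{lemma}\label{ball}
Let $F$ be $\theta$-almost-embeddable with no apex vertices. Then every clique of $F$ has $O(\theta^2)$ vertices. For each $i\geq0$, the vertices within distance $i$ of $V^*$ induce a subgraph of treewidth $O(\theta^3(i+1))$.
\end{lemma}

\begin{proof}
Add to each vortex a new vertex adjacent to all its vertices. The result is $(\theta+1)$-almost-embeddable with no apex vertices. Dujmovi\'c, Morin and Wood \cite{DMW} proved that such a graph has layered treewidth $O(\theta^2)$. That is, it has a tree decomposition and a partition into a sequence of layers, with each edge inside a layer or between consecutive layers, such that each bag has $O(\theta^2)$ vertices in each layer. A clique lies in one bag and two layers. The vertices within distance $i$ of $V^*$ lie in at most $\theta(2i+3)$ layers.
\end{proof}

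We refine Theorem~\ref{gmst} using the lean tree decompositions of Carmesin, Diestel, Hamann and Hundertmark.

\begin{theorem}[{\cite[Theorem 2.3]{CDHH}}]\label{lean}
For every $k\in\mathbb N$, every graph $F$ has a tree decomposition with adhesion sets of size at most $k$, such that for each $j\leq k+1$, any two $j$-subsets of a bag are joined by $j$ disjoint paths in $F$.
\end{theorem}

\begin{lemma}\label{big}
Let $B$ be a bag in Theorem~\ref{lean} with $|B|>3k$, and let $Z\subseteq V(F)$ with $|Z|\leq k$. Then $F-Z$ has a component $L$ with $|B-L|\leq|N_F(L)|$.
\end{lemma}

\begin{proof}
Each separation of $F$ of order $j\leq k$ has a side that contains at most $j$ vertices of $B$, counting the separator. Suppose the lemma fails. For each component $L$ of $F-Z$, the separation with sides $L\cup N_F(L)$ and $V(F)-L$ shows that $|B\cap L|\leq k$. So some union of components contains between $k+1$ and $2k$ vertices of $B$. Then $Z$ is the separator of a separation with more than $k$ vertices of $B$ on both sides, a contradiction.
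\end{proof}

\section{Main Proofs}\label{MainProofs}

Given a node $x$ of a tree decomposition of $G$, let $G_x$ be obtained from $G$ by contracting each component of $G-X_x$ to a vertex. We call the new vertices \emph{shrunk}.

\begin{lemma}\label{torso}
There is a polynomially bounded integer $\alpha$ such that every graph $G$ with no $K_{s+1}$ minor has a tree decomposition, with adhesion sets of size at most $\alpha$, that has the following property. Let $x$ be a node, let $H$ be an induced subgraph of $G_x$, and let $Y\subseteq V(H)$ be $s$-colored so that no vertex of $H-Y$ is blocked. Then this extends to an $s$-coloring of $H$ that respects $Y$, in which $H-Y$ has clustering $(s+|Y|)^{O(1)}$.
\end{lemma}

\begin{proof}
With $c$ from Lemma~\ref{island}, define
\[
m:=\theta^2(2\theta+3),\qquad r:=4cm,\qquad k:=r+m.
\]
Take the tree decomposition from Theorem~\ref{gmst}. For each torso, delete its apex set, apply Theorem~\ref{lean} to the remaining graph, and add the apex set to all the resulting bags. Each original adhesion set is a clique in both of its torsos, so it lies in a new bag of each. Joining these two bags, for every adhesion set, gives a tree decomposition of $G$. By Lemma~\ref{ball}, its adhesion sets have size at most some polynomially bounded $\alpha$.

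Fix $x$, $H$ and $Y$. In this proof, \emph{small} means at most $(s+|Y|)^{O(1)}$. Write $X_x=A\cup B$. Here $A$ is the apex set of a torso from Theorem~\ref{gmst}, the graph $F$ is that torso minus $A$, and $B$ is a bag of the lean decomposition of $F$. If $|B|\leq3k$, then $G_x$ has small treewidth, and we are done by Lemma~\ref{tw} with $P=\emptyset$. So assume that $|B|>3k$.

A shrunk vertex is \emph{inner} if its component $D$ meets $V(F)$, and \emph{outer} otherwise. Adhesion sets are cliques of the torso. So for an inner vertex, $D\cap V(F)$ is connected in $F$ and is adjacent in $F$ to every neighbor of $D$ in $B$. For an outer vertex, the neighbors of $D$ in $B$ form a clique of $F$. Let $\tilde F$ be obtained from $F$ by contracting $D\cap V(F)$ for every inner vertex. Then $G_x-A$ is a subgraph of the graph obtained from $\tilde F$ by adding the outer vertices, each adjacent to a clique of $F[B]$.

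A vertex of $G_x-A$ has \emph{depth} $0$ if it belongs to $V^*$ or is shrunk from a component that meets $V^*$. In general, its \emph{depth} is its distance in $G_x-A$ from the vertices of depth $0$, which may be infinite.

\begin{claim}\label{shallow}
The vertices of depth at most $i$ induce a subgraph of $G_x$ of treewidth $O(\theta^3(i+1))$.
\end{claim}

\begin{proof}
In forming $\tilde F$, first contract only the edges with no end in $V^*$. The resulting graph $F'$ is $\theta$-almost-embeddable with the same vortices and no apex vertices. Each set that remains to be contracted meets $V^*$, and its vertices are within distance $1$ of $V^*$ in $F'$. Outer vertices do not shorten paths in $\tilde F$. So the non-outer vertices of depth at most $i$ arise from vertices within distance $i+1$ of $V^*$ in $F'$, and Lemma~\ref{ball} applies. Adding the outer vertices raises the treewidth by at most $1$.
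\end{proof}

\begin{claim}\label{fewK5}
There is a set $A'\subseteq B$ with $|A'|\leq4\theta$ such that the vertices of positive depth outside $A'$ induce a subgraph of $G_x$ with no $\theta+1$ disjoint subgraphs having $K_5$ minors.
\end{claim}

\begin{proof}
Suppose that $F[B-V^*]$ contains $\theta+1$ disjoint copies of $K_4$, with union $Z$. Then $|Z|\leq k$. Take $L$ from Lemma~\ref{big}. Since $Z\subseteq B-L$, we have $N_F(L)=Z$. In the disc of each vortex, add to $F_0$ a \emph{hub} adjacent to all boundary vertices. The set $L\cap V(F_0)$, together with the hubs of the vortices that meet $L$, is connected in this embedded graph and is adjacent to all of $Z$. Contracting it gives $\theta+1$ copies of $K_5$ sharing one vertex. This graph has Euler genus greater than $\theta$, a contradiction.

So some set $A'$ of at most $4\theta$ vertices meets every $K_4$ in $F[B-V^*]$. Let $\Gamma$ be the subgraph of $\tilde F$ induced by its vertices of positive depth outside $A'$. Then $\Gamma$ is a minor of $F_0$. Each outer vertex has at most three neighbors in $\Gamma$, and they form a clique. Hence, if a subgraph as in the claim has a $K_5$ minor, then its non-outer vertices induce a subgraph of $\Gamma$ with a $K_5$ minor. At most $\theta$ such subgraphs of $\Gamma$ are disjoint.
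\end{proof}

Let $Q$ be the set of vertices in $B\cap V^*$ that are adjacent in $F$ to more than $k$ vertices of $B$.

\begin{claim}\label{pocket}
If $K\subseteq B-V^*$ is connected in $F$ and $|K|\leq r$, then $K$ is adjacent in $F$ to fewer than $m$ vertices of $Q$.
\end{claim}

\begin{proof}
Suppose not, and let $t:=\theta(2\theta+3)$. All edges incident with $K$ belong to $F_0$. So $K$ has neighbors $q_1,\dots,q_t\in Q$ that are boundary vertices of one vortex. Let this vortex have boundary $x_1,\dots,x_n$ and bags $W_1,\dots,W_n$. Write $q_i=x_{p_i}$, where $p_1<\dots<p_t$, and put $p_0:=1$ and $p_{t+1}:=n$. Let $Z:=K\cup W_{p_1}\cup\dots\cup W_{p_t}$, so $|Z|\leq r+\theta t=k$. Take $L$ from Lemma~\ref{big}. Since $|B-L|\leq k$, every $q_i$ has a neighbor in $L$.

For $0\leq j\leq t$, let \emph{gap $j$} consist of the indices from $p_j$ to $p_{j+1}$ other than $p_1,\dots,p_t$. Each vertex of the vortex outside $Z$ appears in the bags of only one gap, and we say that it belongs to this gap. Draw new vertices $z,w_0,\dots,w_t$ in the disc. Join $z$ to $q_1,\dots,q_t$, and join $w_j$ to all $x_i$ with $p_j\leq i\leq p_{j+1}$. This can be done without crossings. Put a hub in the disc of each other vortex. Let $L'$ consist of $L\cap V(F_0)$, the hubs of the other vortices that meet $L$, and those $w_j$ for which a vertex of $L$ belongs to gap $j$. Then $L'$ is connected in the resulting embedded graph, and avoids $K$, $z$ and $q_1,\dots,q_t$.

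We show that each $q_i$ lies in a bag $W_{p_j}$, with $1\leq j\leq t$, such that $q_j$ is adjacent to $L'$ in this graph. Take an edge from $q_i$ to $L$. If it is in $F_0$, take $j=i$. Otherwise it lies in a bag of some gap $j'$, and $w_{j'}\in L'$. The bags containing $q_i$ are consecutive and include $W_{p_i}$. So we may take $j=j'$ if $i\leq j'$, and $j=j'+1$ otherwise.

Since bags have size at most $\theta$, the set $L'$ is adjacent to at least $t/\theta=2\theta+3$ of the vertices $q_j$. These vertices, together with $K$, $z$ and $L'$, give a $K_{3,2\theta+3}$ minor in a graph of Euler genus at most $\theta$, a contradiction.
\end{proof}

Let $W$ consist of $B-V^*$ and the shrunk vertices of depth greater than $r$.

\begin{claim}\label{fewQ}
Every set $K\subseteq W$ that is connected in $G_x$ has at most $|K|/(2c)+m$ neighbors in $Q$.
\end{claim}

\begin{proof}
By cutting up a walk around a spanning tree, cover $K$ by at most $2|K|/r+1$ connected sets of size at most $r$. If one of these sets has a neighbor in $Q$, then all its vertices have depth at most $r$, so it lies in $B-V^*$. Now apply Claim~\ref{pocket}.
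\end{proof}

We now color $H$. Let $E:=A\cup A'$, let $U:=V(H)-(Y\cup E\cup Q\cup W)$, and let $H_1:=H-U$. Starting from $H_1$, repeatedly delete an island of the current graph that has at most $c$ vertices and lies in $W-(Y\cup E)$. Let $H_2$ be the graph that remains.

Let $K$ be a component of $H_2-(Y\cup E\cup Q)$. Then $K\subseteq W-A'$. By Lemma~\ref{island} and Claims~\ref{fewK5} and~\ref{fewQ},
\[
|K|\leq c\big(|N_{H_2}(K)|+\theta\big)\leq|K|/2+c\big(m+|Y|+|E|+\theta\big).
\]
So $|K|$ is small. Each component of $H_2-(Y\cup E)$ therefore either has small size, or meets $Q$ and consists of vertices of small depth. By Claim~\ref{shallow}, $H_2$ has small treewidth. Color $H_2$ by Lemma~\ref{tw} with $P=\emptyset$. Then restore the islands in reverse order, coloring each one so that no monochromatic edge leaves it. We obtain a coloring of $H_1$ that respects $Y$, in which $H_1-Y$ has small clustering.

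It remains to color $U$. Each vertex of $U$ has depth at most $r$, and is either shrunk or in $(B\cap V^*)-Q$. In the first case it has degree at most $\alpha$. In the second case it has at most $k+\theta$ neighbors in $A\cup B$, and its shrunk neighbors in $H$ have depth at most $1$ and so lie in $U\cup Y$. Thus each vertex of $U$ has a small number of neighbors in $H_1-Y$.

Let $P$ be the union of the monochromatic components of $H_1-Y$ that have a neighbor in $U$. Those that meet $A$ have small total size, and the others consist of vertices of small depth. By Claim~\ref{shallow}, $H[Y\cup P\cup U]$ has small treewidth. Apply Lemma~\ref{tw} to this graph to color $U$. The monochromatic components of $H_1-Y$ outside $P$ are unchanged, so the lemma follows.
\end{proof}

Applying the next result to each component of a graph, with $Y=\emptyset$, proves Theorem~\ref{main} for $s\geq4$. For smaller $s$, Hadwiger's conjecture is true.

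\begin{theorem}\label{flexible}
There are polynomially bounded integers $g$ and $\eta$ with the following property. Let $G$ be a graph with no $K_{s+1}$ minor. Let $R$ be a nonempty connected set such that $Y:=N(R)$ satisfies $|Y|\leq2\alpha$ and $V(G)=R\cup Y$. Then for every $s$-coloring of $Y$ and every $\gamma\in[s]$, there are a set $S\subseteq R$ and an extension to an $s$-coloring of $G$ such that:
\begin{enumerate}
\item $|S|\leq g$, and every vertex in $S$ has color $\gamma$;
\item the coloring respects $Y\cup S$;
\item $G[R]$ has clustering $\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g:=4\alpha(2\alpha+1)^2+4\alpha^2$. Let $\eta_0$ be the clustering given by Lemma~\ref{torso} for precolored sets of size at most $2\alpha+g$, and let $\eta:=g\eta_0$. We use induction on $|R|$.

Take the tree decomposition of $G$ from Lemma~\ref{torso}, with tree $T$, and take $M$ from Lemma~\ref{marking}. In the smallest subtree of $T$ containing $M$, at most $2|M|$ edges are incident with $M$. Let $S$ consist of the vertices of $R$ that lie in the adhesion set of one of these edges or have at least $s-1$ neighbors in $Y$. Then $S\subseteq X_M$ by the choice of $M$, and $|S|\leq2|M|\alpha+|Y|^2\leq g$ by Lemma~\ref{packing}. Color $S$ with $\gamma$, and let $Y':=Y\cup S$.

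Let $G'$ be obtained from $G$ by contracting each component of $G-X_M$ to a vertex. Every vertex of $G'-Y'$ has at most $s-2$ neighbors in $Y$, and so is not blocked by $Y'$.

Fix $x\in M$. A vertex $v\in X_x-Y'$ appears in no bag of a component of $T-x$ that meets $M$. So all neighbors of $v$ in $X_M$ lie in $X_x$, and every component of $G-X_M$ adjacent to $v$ is a component of $G-X_x$. Let $H_x$ be the subgraph of $G'$ induced by $X_x$ and the contracted vertices adjacent to $X_x-Y'$. Then $H_x$ is an induced subgraph of $G_x$, and it contains all neighbors in $G'$ of the vertices of $H_x-Y'$. The graphs $H_x-Y'$ are pairwise disjoint, and each remaining vertex of $G'-Y'$ is isolated in $G'-Y'$. By Lemma~\ref{torso}, applied to each $H_x$, our coloring extends to an $s$-coloring of $G'$ that respects $Y'$, in which $G'-Y'$ has clustering $\eta_0$.

Let $D$ be a component of $G-X_M$, and let $\gamma_D$ be the color of its contracted vertex. Then $|D|<|R|$ and $|N(D)|\leq2\alpha$. Apply induction to $G[D\cup N(D)]$, with the current coloring of $N(D)$ and the color $\gamma_D$. This gives a coloring of $D$ and a set $S_D$. Together these colorings give a coloring of $G$.

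Every monochromatic edge leaving $D$ has an end in $S_D$, and so corresponds to a monochromatic edge of $G'$. Hence the coloring respects $Y'$. A monochromatic component of $G[R]$ that meets $S$ is contained in $S$. One that meets some $D-S_D$ is contained in $D$, and has at most $\eta$ vertices by induction. Any other one is contained in a monochromatic component of $G'-Y'$ with each contracted vertex replaced by its set $S_D$, and so has at most $g\eta_0=\eta$ vertices.
\end{proof}

\section{Smaller Clustering}\label{Extra}

This section proves Theorem~\ref{extra}. As in Section~\ref{Treewidth}, we cut the graph into pieces and color them from the top down. Now each piece receives several colors, chosen so that enough colors remain for the pieces below it.

\begin{lemma}\label{regions}
There is a polynomially bounded integer $n_0$ such that every connected graph $G$ with no $K_{s+1}$ minor has a rooted tree of connected sets, called regions, with root $V(G)$ and the following properties. Each region $R$ has disjoint subsets $A_R$ and $B_R$, not both empty, and a set $O_R\subseteq N(R)$. The children of $R$ are the components of $G[R]-A_R-B_R$. Moreover:
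\begin{enumerate}
\item $|A_R|\leq n_0$, and $G[B_R]$ is properly $7$-colorable.
\item $A_R$ can be split into two sets such that, for each of them $A$, the graph obtained from $G[A\cup O_R]$ by making $O_R$ a clique has no $K_{s+1}$ minor.
\item There is a union $B_R^+$ of $B_R$ and at most two sets $B_{R^*}$, with $R^*$ an ancestor of $R$, for which the following holds. At most $n_0$ children $R'$ of $R$ are designated heavy, and they satisfy $O_{R'}\subseteq N(R)$ and $N(R')\subseteq O_{R'}\cup A_R\cup B_R^+$. All other children satisfy $N(R')\subseteq O_{R'}\cup B_R^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root the tree decomposition from Theorem~\ref{gmst}. Consider the torso at a node $t$, with $F$ and $V^*$ as before. Let $Z_t$ consist of the apex set, the adhesion set shared with the parent of $t$, and a set of at most $6\theta$ vertices whose deletion makes $F_0$ $6$-degenerate. Let $\Sigma_t$ be the set of vertices of the torso outside $Z_t\cup V^*$. Each $G[\Sigma_t]$ is properly $7$-colorable. The sets $\Sigma_t$ are pairwise disjoint, since $t$ is the top of each vertex in $\Sigma_t$. For $t\neq t'$, every edge between $\Sigma_t$ and $\Sigma_{t'}$ has an end in $Z_t\cup Z_{t'}$.

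Let $D_t:=V^*\cup N_F(V^*)$. By Lemma~\ref{ball}, $F[D_t]$ has a tree decomposition of polynomially bounded width, with tree $T_t$ say. For $x\in V(T_t)$, let $X_x$ be its bag together with $Z_t$, and let $\Sigma_x:=\Sigma_t$. For each child $t'$ of $t$, with adhesion set $J$, join a node of $T_{t'}$ to a node of $T_t$ whose bag contains the clique $J\cap D_t$. We obtain a tree $T$ such that the sets $X_x\cup\Sigma_x$ form a tree decomposition of $G$. Let $w$ be a polynomial bound on all $|X_x|$. For $v\in\Sigma_t\cap D_t$, the nodes $x$ with $v\in X_x$ form a subtree of $T$. Write $\Sigma_M:=\bigcup_{x\in M}\Sigma_x$.

\begin{claim}\label{boundary}
If $M$ is closed and $R$ is a component of $G-X_M-\Sigma_M$, then $|N(R)\cap X_M|\leq4w$.
\end{claim}

\begin{proof}
We may assume that $M\neq\emptyset$. The bags meeting $R$ belong to one component $T'$ of $T-M$. Let $x$ and $y$ be its neighbors in $M$, possibly equal. Then $N(R)\subseteq X_x\cup X_y\cup\Sigma_x\cup\Sigma_y$. Suppose that some $v\in N(R)\cap X_M$ lies in $\Sigma_x-(X_x\cup X_y)$. It suffices to show that $|N(R)\cap\Sigma_x|\leq w$. Say $x\in V(T_t)$, and let $u\in R$ be adjacent to $v$. Since $u\notin Z_t\cup\Sigma_t$, either $u$ is a vortex vertex of the torso at $t$, or $u$ appears only in torsos below $t$.

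Suppose that $v\in D_t$. In both cases, some node $z$ has $v\in X_z$ and $u\in X_z\cup\Sigma_z$, so $z\in V(T')$. As $v\in X_M$, the subtree property gives $v\in X_x\cup X_y$, a contradiction. Hence $v\notin D_t$. Then $u$ lies below $t$, beyond an adhesion set $J$ that contains $v$. Since $J$ is a clique of the torso, it avoids $V^*$. So $J\subseteq Z_t\cup\Sigma_t$ is disjoint from $R$, and $N(R)\cap\Sigma_t\subseteq J$. Finally, $|J|\leq w$.
\end{proof}

Each region $R$ comes with a closed set $M$ such that $R$ is a component of $G-X_M-\Sigma_M$. For the root, $M=O_R=\emptyset$. Given $R$ and $M$, let $Y:=N(R)\cap X_M$. So $|Y|\leq4w$ by Claim~\ref{boundary}.

Root $T$, and select nodes as follows. Consider the connected subsets of $R$ that avoid all bags selected so far and are adjacent to both vertices of a pair in $Y$ that has been served fewer than twice. While there is one, choose one with deepest top, let it \emph{serve} this pair, and select its top. The chosen sets are disjoint by (M2), and at most $|Y|^2$ nodes are selected. Add these nodes to $M$, together with a node whose bag meets $R$. By (M1) we obtain a closed set $M^+\supseteq M$ with $|M^+-M|\leq2|Y|^2+2$. Let
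\[
A_R:=R\cap X_{M^+}\qquad\text{and}\qquad B_R:=(R\cap\Sigma_{M^+})-A_R,
\]
and assign $M^+$ to all children of $R$. Statement 1 holds, because no edge of $G[B_R]$ joins different sets $\Sigma_t$.

The set $N(R)-Y$ is covered by at most two sets $\Sigma_t$. Its vertices in $\Sigma_t$ belong to $B_{R^*}$, where $R^*$ is the ancestor at which a node of $T_t$ was first added. This defines $B_R^+$, and every child has its neighborhood in $Y\cup A_R\cup B_R^+$.

Take a maximal matching between the children of $R$ and the pairs in $Y\cup A_R$, where a child may be matched to a pair of its neighbors. The matched children are heavy. For an unmatched child $R'$, let $O_{R'}:=N(R')\cap(Y\cup A_R)$. Every pair in $O_{R'}$ is matched, so contracting heavy children makes $O_{R'}$ a clique, and Statement 2 holds. For a heavy child $R'$, let $O_{R'}:=N(R')\cap Y$. Every pair in $O_{R'}$ has been served twice. So there are two disjoint systems of connected subsets of $R$, each of which can be contracted to make $O_{R'}$ a clique. Each vertex of $A_{R'}$ avoids one of the systems, and Statement 2 holds again. Statement 3 holds by construction.
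\end{proof}

The next two lemmas are used to color the sets $A_R$.

\begin{lemma}\label{relative}
Let $H$ be a graph with no $K_{s+1}$ minor, let $O$ be a clique, and let $m\in\mathbb N$. Let $A$ be a set of vertices outside $O$, each with at least $s+1-m$ neighbors in $O$. Then $H[A]$ has no $K_h$ minor with $h>6m\ln(3ms)$.
\end{lemma}

\begin{proof}
Suppose otherwise. Since $|O|\leq s$, each branch set misses fewer than $m$ vertices of $O$. Discard the at most $2m$ vertices of $O$ that are missed by more than half of the branch sets. At least $s+1-3m$ vertices remain. Distribute the branch sets independently and uniformly among $3m$ groups. A given group is empty, or misses a given remaining vertex, with probability at most $e^{-h/(6m)}<1/(3ms)$. So for some distribution, the groups and the remaining vertices give a $K_{s+1}$ minor.
\end{proof}

Random walks were used to build minors in expanders by Krivelevich and Nenadov \cite{KN}. We need a version with polynomial dependence on the expansion.

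\begin{lemma}\label{expander}
Let $H$ be an $n$-vertex graph with maximum degree at most $\Delta$, in which at least $\phi\Delta|S|$ edges leave each set $S$ of at most $n/2$ vertices. Let $\tau\geq1+8\phi^{-2}\ln n$ be an integer with $4\tau^2\leq\Delta$, and let $\lambda:=\lceil512\tau^2/\phi\rceil$. If $n\geq16\lambda^2\Delta$, then $H$ has a minor with more than $\Delta$ edges per vertex.
\end{lemma}

\begin{proof}
Consider the random walk that moves to each neighbor with probability $1/(2\Delta)$ and otherwise stays. It is symmetric, and its spectral gap is at least $\phi^2/8$ by the Cheeger inequality \cite{SJ}. So after $\tau-1$ steps it is at any given vertex with probability at most $2/n$.

Let $r:=\lfloor n/(32\lambda\tau^2)\rfloor$, so $r-1\geq n/(64\lambda\tau^2)$. Take $r$ independent \emph{stars}. Each has a uniformly random center and $\lambda$ \emph{legs}, which are independent walks of $\tau-1$ steps from the center. A leg is \emph{clean} if it meets no leg of another star. Contracting the union of the clean legs in each star gives a minor with at most $r$ vertices.

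Fix legs $P$ and $P'$ in different stars. Their last vertices are adjacent with probability at least $\phi\Delta/n$. Condition on these being two given adjacent vertices. The stars remain independent, and the reversals of $P$ and $P'$ are random walks. So each vertex of any other leg equals a given vertex with probability at most $2/n$. It follows that:
\begin{itemize}
\item $P$ meets $P'$ with probability at most $\tau^2/\Delta\leq\frac14$, since a step enters a given vertex from another vertex with probability at most $1/(2\Delta)$;
\item $P$ meets a leg of another star, other than $P'$, with probability at most $2r\lambda\tau^2/n\leq\frac1{16}$, and likewise for $P'$;
\item some other pair of legs, one from each of the two stars, has adjacent last vertices with probability at most $2\lambda^2\Delta/n\leq\frac18$.
\end{itemize}
Thus with conditional probability at least $\frac12$, the legs $P$ and $P'$ give an edge of the minor that no other pair gives in this way. The expected number of edges is at least $\binom r2\lambda^2\phi\Delta/(2n)\geq2r\Delta$.
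\end{proof}

Now fix $\eps\in(0,1]$, let $s$ be sufficiently large, and put $q:=s^{\eps/100}$. We may assume that $n_0\geq s$. Since $n_0$ is polynomially bounded, there is a positive integer $j=O(1/\eps)$ with $(q/4)^j\geq n_0$.

\begin{lemma}\label{classes}
Let $H$ be a graph with no $K_{s+1}$ minor, let $O$ be a clique, and suppose that $A:=V(H)-O$ has at most $n_0$ vertices. For $v\in A$, let $m(v):=s+1-|N(v)\cap O|$. Let $A_0:=\{v\in A:m(v)<q^{30}\}$. Then $H[A_0]$ is $j$-colorable with clustering $q^{100}$. Moreover, $A-A_0$ can be partitioned into at most $q$ classes, each of which is colorable with clustering $q^{100}$ from any lists of sizes at least $m(v)/q^4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{relative}, $H[A_0]$ has no clique minor of order $\lceil q^{31}\rceil$. By Theorem~\ref{sep}, all but a $1/q$ fraction of its vertices can be given one color, with clustering $O(q^{95})$. Repeat on the remainder. Nothing is left after $j$ rounds.

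Group the other vertices by the power of two $m$ with $m\leq m(v)<2m$. Fix a group, and let $\Delta:=qm$, $\phi:=q^{-6}$ and $\ell:=m/q^4$. By Lemma~\ref{relative}, clique minors in the group have order $O(m\log s)$. So all its minors have at most $\Delta/8$ edges per vertex.

Consider any $n$ vertices of the group. Discard the at most $n/4$ of them that have more than $\Delta$ neighbors among these $n$ vertices, and put the rest in one part. While some part has a subset $S$ of at most half its size with fewer than $\phi\Delta|S|$ edges to the rest of the part, split off $S$. Each vertex is split off at most $\log_2n$ times. So in the end at most $\phi\Delta n\log_2n\leq\ell n/16$ edges join different parts. By Lemma~\ref{expander} with $\tau=\lceil q^{13}\rceil$, each part has at most $q^{66}m$ vertices. Discard the at most $n/4$ vertices that have more than $\ell/2$ neighbors in other parts. The remaining vertices, at least $n/2$ of them, form a class. Repeating this on the discarded vertices, for every group, gives $O(\log^2s)\leq q$ classes.

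Color a class greedily from lists of size at least $\ell$. Each vertex avoids the at most $\ell/2$ colors on its neighbors in other parts, and the fewer than $\ell/2$ colors already used $\lceil q^{71}\rceil$ times in its own part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extra}]
Let $k:=100j$. We may assume that $G$ is connected. Apply Lemma~\ref{regions}, and color the sets $A_R\cup B_R$ from the root down with colors in $[s+k]$. Each $B_R$ will receive at most seven colors.

The \emph{lists of $R$} are the set $L_R$ of colors absent from $O_R$ and, for each $v\in A_R$, the set $L(v)$ of colors absent from $N(v)\cap O_R$. They are determined once $O_R$ is colored. Since $|O_R|\leq s$, they all have size at least $k$. Also $|L(v)|\geq m(v)$, where $m(v):=s+1-|N(v)\cap O_R|$. Let $\Pi_R$ be the set of colors on $N(R)-O_R$. We maintain that, when the turn of $R$ comes, at least a quarter of each list of $R$ lies outside $\Pi_R$. This holds for the root.

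Apply Lemma~\ref{classes} to both halves of $A_R$. Use $2j+7\leq k/4$ distinct colors of $L_R-\Pi_R$ to color $B_R$ properly and to color the two sets $A_0$. At most $2q$ classes remain. Independently assign each of the other colors to at most one class, choosing each class with probability $1/(2q^2)$. By the Chernoff bound, with probability $1-o(1)$ every vertex $v$ of a class has at least $m(v)/q^4$ colors of $L(v)-\Pi_R$ assigned to its class.

The heavy children of $R$ have at most $n_0(n_0+1)$ lists in total, and these lists are already determined. For such a list $L$, more than half of its colors are assigned to classes with probability at most
\[
2^{|L|}q^{-|L|/2}\leq(4/q)^{k/2}\leq n_0^{-50}.
\]
So there is an assignment in which every vertex has enough colors and no such list is more than half assigned. Color each class by Lemma~\ref{classes}, using for $v$ the colors of $L(v)-\Pi_R$ assigned to its class.

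For a heavy child $R'$, the set $\Pi_{R'}$ consists of assigned colors and at most $2j+21\leq k/4$ other colors. For any other child, $|\Pi_{R'}|\leq21$. So the invariant is maintained. No edge between $A_R\cup B_R$ and $N(R)$ is monochromatic. Hence the final coloring has clustering $q^{100}=s^{\eps}$.
\end{proof}

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3, 1990.

\bibitem{BFSSZ} D.~Brada\v{c}, J.~Fox, R.~Steiner, B.~Sudakov and S.~Zhang. Coloring small locally sparse degenerate graphs and related problems. arXiv:2601.15245.

\bibitem{CDHH} J.~Carmesin, R.~Diestel, M.~Hamann and F.~Hundertmark. $k$-Blocks: a connectivity invariant for graphs. \emph{SIAM J. Discrete Math.} 28, 2014.

\bibitem{CdV} Y.~Colin de Verdi\`ere. Sur un nouvel invariant des graphes et un crit\`ere de planarit\'e. \emph{J. Combin. Theory Ser. B} 50, 1990.

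\bibitem{DEMW} V.~Dujmovi\'c, L.~Esperet, P.~Morin and D.~R. Wood. Proof of the Clustered Hadwiger Conjecture. \emph{Proc. FOCS 2023}. arXiv:2306.06224.

\bibitem{DMW} V.~Dujmovi\'c, P.~Morin and D.~R. Wood. Layered separators in minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B} 127, 2017.

\bibitem{DN} Z.~Dvo\v{r}\'ak and S.~Norin. Islands in minor-closed classes. I. Bounded treewidth and separators. arXiv:1710.02727.

\bibitem{EKKOS} K.~Edwards, D.~Y. Kang, J.~Kim, S.~Oum and P.~Seymour. A relative of Hadwiger's conjecture. \emph{SIAM J. Discrete Math.} 29, 2015.

\bibitem{EO} L.~Esperet and P.~Ochem. Islands in graphs on surfaces. \emph{SIAM J. Discrete Math.} 30, 2016.

\bibitem{GSW} M.~Gorsky, M.~T. Seweryn and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. arXiv:2504.02532.

\bibitem{Had} H.~Hadwiger. \"Uber eine Klassifikation der Streckenkomplexe. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 88, 1943.

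\bibitem{vdHW} J.~van den Heuvel and D.~R. Wood. Improper colourings inspired by Hadwiger's conjecture. \emph{J. London Math. Soc.} 98, 2018.

\bibitem{ISW} F.~Illingworth, A.~Scott and D.~R. Wood. Product structure of graphs with an excluded minor. \emph{Trans. Amer. Math. Soc. Ser. B} 11, 2024.

\bibitem{KM} K.~Kawarabayashi and B.~Mohar. A relaxed Hadwiger's conjecture for list colorings. \emph{J. Combin. Theory Ser. B} 97, 2007.

\bibitem{Kos} A.~V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica} 4, 1984.

\bibitem{KN} M.~Krivelevich and R.~Nenadov. Complete minors in graphs without sparse cuts. \emph{Int. Math. Res. Not.}, 2021.

\bibitem{LO} C.-H. Liu and S.~Oum. Partitioning $H$-minor free graphs into three subgraphs with no large components. \emph{J. Combin. Theory Ser. B} 128, 2018.

\bibitem{LW} C.-H. Liu and D.~R. Wood. Clustered coloring of graphs excluding a subgraph and a minor. arXiv:1905.09495.

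\bibitem{LW3} C.-H. Liu and D.~R. Wood. Clustered variants of Haj\'os' conjecture. \emph{J. Combin. Theory Ser. B} 152, 2022.

\bibitem{Mader} W.~Mader. Homomorphies\"atze f\"ur Graphen. \emph{Math. Ann.} 178, 1968.

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{OAI1} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, github.com/openai/math, 2026.

\bibitem{OAI2} OpenAI. A counterexample to the Colin de Verdi\`ere chromatic conjecture. Preprint, github.com/openai/math, 2026.

\bibitem{PW} L.~Postle and D.~R. Wood. Every $K_{t+1}$-minor-free graph is $30t$-colourable. arXiv:2612.07294.

\bibitem{RS} N.~Robertson and P.~Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89, 2003.

\bibitem{RST} N.~Robertson, P.~Seymour and R.~Thomas. Hadwiger's conjecture for $K_6$-free graphs. \emph{Combinatorica} 13, 1993.

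\bibitem{SJ} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Inform. and Comput.} 82, 1989.

\bibitem{Tho} A.~Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 95, 1984.

\bibitem{Wagner} K.~Wagner. \"Uber eine Eigenschaft der ebenen Komplexe. \emph{Math. Ann.} 114, 1937.

\end{thebibliography}
\end{document}
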